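\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{The Number of Iterations Necessary and Sufficient\\ for Semiparametric Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iteration counts for semiparametric efficient estimation usually treat the fit of the nuisance parameter as free. We count it too: an iteration evaluates the gradient of the full log-likelihood, and neither a nuisance estimate nor a consistent initial estimate is supplied. For smooth models with a nuisance parameter in a Hilbert space and a least favorable submodel, we prove that (a) plain gradient ascent is efficient in every model if and only if the number of iterations has exact order $\sqrt n$; (b) a truncated Newton--Raphson algorithm is efficient after $o(n^{1/6})$ iterations; (c) this algorithm is optimal, up to a constant factor, among all adaptive randomized algorithms. For nuisance rate $n^{-r}$, efficiency is attainable with $k_n$ iterations exactly when $k_n/n^{(1-2r)/(4-4r)}\to\infty$. The lower bound persists when each iteration evaluates arbitrarily many gradients to finite precision. We also obtain the threshold for models that have no least favorable submodel.
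\end{abstract}

\section{Introduction}

In a model with a Euclidean parameter $\theta$ and an infinite dimensional nuisance parameter $\eta$, an efficient estimate of $\theta$ is usually the output of an iterative algorithm. Cheng \cite{cheng} asked how many iterations are needed. He studied the scheme that alternates a fit of $\eta$ with a Newton--Raphson (NR) update of $\theta$. Continuing the $k$-step theory of \cite{lecam,robinson}, he gave a sufficient number of updates in terms of the rate of the initial estimate and the rate $n^{-r}$, $r>1/4$, of the nuisance fit.

This leaves two parts of the question open. First, the nuisance fit is regarded as a single operation, although it is an infinite dimensional optimization problem and typically the main cost. The same convention is used in later work on alternating maximization \cite{as}, computerized efficient estimation \cite{clv} and black-box nuisance learners \cite{dml,gu}. Second, an upper bound for one algorithm does not show that any number of iterations is necessary. We settle both points for algorithms of the following form.

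\medskip
\noindent{\it General Gradient Algorithm}
\begin{itemize}
\item[I.] Start from a fixed value of $(\theta,\eta)$.
\item[II.] Choose a point by any rule, possibly random, that uses the earlier results.
\item[III.] Evaluate there the log-likelihood and its gradient in $(\theta,\eta)$.
\item[IV.] After $k$ repetitions of II--III, report any function of the results.
\end{itemize}
This covers gradient, momentum and quasi-Newton methods, with or without penalties and bias corrections. For the smooth models of Section~\ref{s:pre} that have a least favorable submodel, we find the following.
\begin{itemize}
\item[(a)] Plain gradient ascent, with no penalty, bias correction or sample splitting, is efficient in every model if and only if $k_n\asymp\sqrt n$. Fewer iterations leave a bias, and more iterations overfit.
\item[(b)] A truncated NR algorithm is efficient after $o(n^{1/6})$ iterations. Neither (a) nor (b) assumes an entropy bound, a nuisance rate, or concavity of the sample log-likelihood.
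\item[(c)] If the eigenvalues of the information operator are bounded by a multiple of $\mu_j$, then the best possible computational error in $\theta$ after $k$ iterations has exact order $\mu_k/k^2$. For polynomial decay with nuisance rate $n^{-r}$, the minimal number of iterations is
\[
k^*=n^{(1-2r)/(4-4r)} .
\]
In particular the exponent $1/6$ in (b) cannot be lowered.
\end{itemize}
Conclusion (c) is proved in a more general form, which does not need a least favorable submodel.

Several lines of earlier work enter the proofs. Efficiency of exact penalized maximizers is studied in \cite{mvg,shen}, and our Condition S2 plays the role of the no-bias condition of \cite{mv}. Early stopping is known to give optimal rates for estimating a regression function \cite{yrc,rwy,bk}. Approximate Newton steps along a decreasing sequence of penalties come from Marteau-Ferey, Bach and Rudi \cite{mbr}, who treat convex self-concordant losses. That Krylov methods pay one step for each large eigenvalue is classical \cite{al}. The closest complexity result is that of Liu et al.\ \cite{liu}, who determine, up to logarithmic factors, the number of gradients needed to minimize a strongly convex quadratic with decaying spectrum. Our lower bound builds on the idea of Braverman et al.\ \cite{bhsw} that adaptive products with a Gaussian matrix leave a fresh Gaussian block; see \cite{dmmm} for a nonsymmetric version. Related bounds concern linear systems \cite{dem} and an entry of an inverse \cite{childs}. These complexity results are about numerical accuracy. To our knowledge, the gradient complexity of statistical efficiency has not been determined before.

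The scope of the results should be kept in mind. The nuisance parameter ranges over a Hilbert space, so shape constrained maximum likelihood is not covered. The lower bound is a worst case statement about algorithms that see the data through the likelihood. It does not exclude fast direct solvers for a particular model.

Section~\ref{s:pre} gives the conditions. Sections~\ref{s:plain} and~\ref{s:reg} treat estimation without and with regularization. Section~\ref{s:low} gives the lower bound, the formula for $k^*$ and two examples. Proofs are in the Appendix.

\section{Preliminary}\label{s:pre}

Let $X_1,\ldots,X_n$ be i.i.d.\ with law $P$ and empirical measure $\Pn$. Write $\xi=(\theta,\eta)\in\HH=\RR^d\times\mathcal H$, where $\mathcal H$ is a separable Hilbert space, and let $\ell_\xi(x)$ be the log-likelihood of one observation. We move the origin to the starting value and rescale, so that the true value satisfies $\|\xi_0\|\le1$. We assume that $\ell_\xi(x)$ is three times continuously Fr\'echet differentiable on $B=\{\|\xi\|\le3\}$. The score $\dot\ell=\nabla\ell_{\xi_0}$ is assumed to satisfy
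\[
P\dot\ell=0,\qquad P\|\dot\ell\|^2<\infty,\qquad \I:=P(\dot\ell\otimes\dot\ell)=-P\nabla^2\ell_{\xi_0}.
\]
Put $\|u\|_0^2=\ip{\I u}{u}$ and $K(\xi)=P(\ell_{\xi_0}-\ell_\xi)$.

Let $\widetilde\ell_0$ be the efficient score and $\widetilde I_0$ the efficient information, assumed nonsingular \cite{bkrw}. The efficient influence function $\varphi=\widetilde I_0^{-1}\widetilde\ell_0$ is characterized by having its components in the closure of $\{\ip{\dot\ell}{u}:u\in\HH\}$ and by
\begin{equation}\label{e:riesz}
P\big(\varphi\ip{\dot\ell}{u}\big)=u_\theta\qquad\text{for all }u=(u_\theta,u_\eta)\in\HH .
\end{equation}
An estimate is \emph{efficient} if $\widehat\theta_n-\theta_0-\Pn\varphi=o_P(n^{-1/2})$. Our conditions involve constants $L\ge1$ and $0<\nu\le1$.

\begin{itemize}
\item[S1.] [Smoothness] $\|\I\|\le L$. There are positive operators $S_x$, measurable in $x$, such that $|u|_x=\ip{S_xu}{u}^{1/2}$ satisfies $P|u|_X^2\le L\|u\|_0^2$ and
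\[
|D^j\ell_\xi(x)[u_1,\ldots,u_j]|\le|u_1|_x\prod_{i=2}^j\|u_i\|\qquad(\xi\in B,\ j=1,2,3).
\]
\item[S2.] [Curvature] For $\xi\in B$,
\[
L^{-1}\I\preceq\nabla^2K(\xi)\preceq L\I,\qquad |D^3K(\xi)[u,v,w]|\le L\|u\|_0\|v\|_0\|w\| .
\]
\item[S3.] [Least favorable direction] For each $i\le d$ and $\lambda\in(0,1]$ there is $h\in\HH$ with
\[
P(\varphi_i-\ip{\dot\ell}{h})^2+\lambda\|h\|^2\le L\lambda^\nu .
\]
\end{itemize}
The first part of S2 places the starting value in the basin of attraction of $\xi_0$. It follows from the second part when the starting value lies in a small fixed neighborhood of $\xi_0$. By weak compactness, S3 with $\nu=1$ says that $\varphi_i=\ip{\dot\ell}{h_i}$ with $\|h_i\|^2\le L$, that is, a least favorable submodel exists. For $\nu<1$ it need not exist.

Call a sequence $\mu=(\mu_j)$ an \emph{envelope} if it is nonincreasing and summable, $\mu_1=1$, and $\inf_j\mu_{2j}/\mu_j>0$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the eigenvalues of $\I$. We denote by $\mathcal M(L,\nu,\mu)$ the class of models that satisfy S1--S3 and $\sigma_j\le L\mu_j$ for all $j$.

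Every model satisfying S1--S3 belongs to such a class. Indeed, take $\mu_j=\max_{i\le j}(\sigma_i/\sigma_1)(i/j)^2$. Then $\mu_{2j}\ge\mu_j/4$, and $\mu$ is summable because $i^2\sigma_i\le2\sum_{l\le i}l\sigma_l$ and $\sum_l\sigma_l=P\|\dot\ell\|^2<\infty$.

An envelope determines a statistical scale $\rho_n>0$ and a computational scale $k_\lambda$ through
\begin{equation}\label{e:scales}
n\rho_n^2=\sum_j\min(\mu_j,\rho_n),\qquad k_\lambda=\min\{j:\mu_j/j^2\le\lambda\}.
\end{equation}
We have $\rho_n\ge1/n$, and $\rho_n=o(n^{-1/2})$ by dominated convergence. Since $j\mu_j\to0$, we also have $k_\lambda=o(\lambda^{-1/3})$ as $\lambda\to0$. If $\mu_j=j^{-2m}$ with $m>1/2$, then $\rho_n\asymp n^{-2r}$, where $r=m/(2m+1)$ is the usual exponent of the nuisance rate.

We consider two versions of Step III, both with evaluation points in $B$.
\begin{itemize}
\item[A.] [Sequential] Each iteration returns the exact value and gradient of $\sum_iw_i\ell_\xi(X_i)$ at one point. The algorithm chooses the weights $w_i$, so it may use subsamples or cross-fitting.
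\item[B.] [Parallel] Each iteration returns the value and gradient of $\Pn\ell_\xi$ at $q$ points, with arbitrary errors of norm at most $\delta$. The numbers $q<\infty$ and $\delta>0$ are fixed in advance and may depend on $n$ in any way.
\end{itemize}
Below, $L_0$ denotes a sufficiently large absolute constant.

\section{Semiparametric Estimation without Regularization}\label{s:plain}

The simplest algorithm is gradient ascent on the full log-likelihood:
\begin{equation}\label{e:ga}
\xi^{(0)}=0,\qquad \xi^{(t+1)}=\xi^{(t)}+\gamma\,\Pn\nabla\ell_{\xi^{(t)}} .
\end{equation}
Let $\theta^{(k)}$ be the Euclidean part of $\xi^{(k)}$. Under our conditions the likelihood need not have a maximizer, so the iteration need not converge. Nevertheless one stopping rule works in all models, and its order is the only one that does.

\begin{theorem}\label{t:plain}
Let $L\ge L_0$ and $0<\gamma\le1/(2L^2)$, and let $k_n$ be positive integers.
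\begin{itemize}
\item[(i)] If $k_n\asymp\sqrt n$, then $\theta^{(k_n)}$ is efficient in every model satisfying S1--S3 with $\nu=1$.
\item[(ii)] Otherwise there is such a model in which $\theta^{(k_n)}$ is not $\sqrt n$-consistent.
\end{itemize}
\end{theorem}

Informally, stopping at $k$ leaves a bias $o(1/k)$ in $\theta$. Fitting noise in $\eta$ creates a second order bias $o(k/n)$, because $\I$ has finite trace. Both are negligible when $k\asymp\sqrt n$, whatever the constant of proportionality.

\section{Semiparametric Estimation under Regularization}\label{s:reg}

Far fewer iterations suffice if we apply NR to a penalized likelihood and solve each Newton equation only roughly. Let $f_n(\xi)=-\Pn\ell_\xi$. We use one full sample gradient per iteration and allow an error $\delta\le n^{-4}$, so the algorithm is of both types A and B. Fix the constants
\[
C_1=12L^3,\qquad \omega=\frac1{4L^3C_1^2},\qquad \epsilon_0=\frac1{24L^2C_1},\qquad R=\lceil2L^2/\omega\rceil .
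\]
They are chosen for ease of proof and are very conservative.

Given $\xi$ and $\lambda$, a direction $s(\xi,\lambda)$ is computed by the minimal residual method \cite{ps}, as follows. Let $g$ be the computed value of $\nabla f_n(\xi)+\lambda\xi$. If $\|g\|\le\epsilon_0\lambda$, return $0$. Otherwise set $v_1=g/\|g\|$, and for $j=1,2,\ldots$ spend one iteration to compute
\begin{equation}\label{e:fd}
y_j=n^2\{\nabla f_n(\xi+n^{-2}v_j)-\nabla f_n(\xi)\}+\lambda v_j .
\end{equation}
Put $\alpha_j=\ip{y_j}{v_j}$. Write the component of $y_j$ orthogonal to $v_1,\ldots,v_j$ as $\beta_jv_{j+1}$, with $\beta_j\ge0$ and $\|v_{j+1}\|=1$. Let $T_j$ be the $(j+1)\times j$ tridiagonal matrix with diagonal $(\alpha_i)$ and both off-diagonals $(\beta_i)$, and let
\[
\mathrm{res}_j=\min_{c\in\RR^j}\big\|T_jc+\|g\|e_1\big\| .
\]
At the first $j$ with $\mathrm{res}_j\le\epsilon_0\lambda$, return $s(\xi,\lambda)=\sum_ic_iv_i$ for the minimizing $c$.

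\medskip
\noindent{\it Truncated NR Algorithm with final penalty $\lambda_n\le1$}
\begin{itemize}
\item[I.] Set $\xi=0$, and let $l_0$ be the least integer with $2^{l_0}\lambda_n\ge L^2$.
\item[II.] For $l=l_0,l_0-1,\ldots,0$, repeat $R$ times the update $\xi\leftarrow\xi+\omega\,s(\xi,2^l\lambda_n)$.
\item[III.] Report the Euclidean part $\widehat\theta_n$ of $\xi+s(\xi,\lambda_n)$.
\end{itemize}
If a step is undefined or calls for a point outside $B$, the algorithm stops and reports $0$. Its only inputs are $L$ and $\lambda_n$. It never estimates the efficient score.

\begin{theorem}\label{t:up}
There is a constant $C=C(L,d,\mu)$ with the following property. For every model in $\mathcal M(L,\nu,\mu)$ and every $\lambda_n\in[\rho_n,1]$, with probability at least $1-C(\rho_n/\lambda_n)^{1/2}$, the algorithm uses at most $Ck_{\lambda_n}$ iterations and
\[
\|\widehat\theta_n-\theta_0-\Pn\varphi\|\le C\lambda_n^{(1+\nu)/2}.
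\]
\end{theorem}

Suppose $\nu=1$, and let $\sqrt n\lambda_n\to0$ slowly enough. By the properties of $\rho_n$ and $k_\lambda$ noted after \eqref{e:scales}, $\widehat\theta_n$ is efficient and uses $o(n^{1/6})$ iterations. This is conclusion (b). For polynomial envelopes, $\lambda_n=n^{-1/2}/\log n$ works without knowledge of the exponent.

\section{The Minimal Number of Iterations}\label{s:low}

In this section $d=1$. Theorem~\ref{t:up} cannot be improved even in the partly linear model
\begin{equation}\label{e:plm}
Y=\theta W+\ip{Z}{\eta}+\varepsilon,
\end{equation}
where $(W,Z)\in\RR\times\ell_2$ is bounded and $\varepsilon\sim N(0,1)$ is independent of $(W,Z)$. Here the form of the log-likelihood is known to the algorithm. Only the parameter and the law of the covariates vary.

\begin{theorem}\label{t:low}
Let $L\ge L_0$ and $0<\nu\le1$, and let $\mu$ be an envelope. For every $\epsilon>0$ there is $c=c(\epsilon,\mu)>0$ with the following property. For all $n,k\ge1$, each $\iota\in\{0,1\}$ and every randomized algorithm of type A or B with $k$ iterations, there is a model \eqref{e:plm} in $\mathcal M(L,\nu,\mu)$, together with admissible errors in case B, such that
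\[
\Pr\Big\{|\widehat\theta_n-\theta_0-\iota\,\Pn\varphi|\ge c\,(\mu_k/k^2)^{(1+\nu)/2}\Big\}\ge1-\epsilon .
\]
\end{theorem}

The case $\iota=0$ bounds the estimation error, and the case $\iota=1$ bounds the remainder in the efficient expansion. Theorems~\ref{t:up} and~\ref{t:low} give the main conclusion. In case B we take $\delta\le n^{-4}$, and uniformity includes uniformity over the errors.

\begin{corollary}\label{c:main}
Let $L\ge L_0$ and suppose $n\rho_n^{1+\nu}\to0$, which always holds when $\nu=1$. Some algorithm with $k_n$ iterations is efficient uniformly over $\mathcal M(L,\nu,\mu)$ if and only if
\[
n\,(\mu_{k_n}/k_n^2)^{1+\nu}\to0 .
\]
Some such algorithm is uniformly $\sqrt n$-consistent if and only if this sequence is bounded. In particular, let $\mu_j=j^{-2m}$, $r=m/(2m+1)$ and $r(1+\nu)>1/2$, and put
\begin{equation}\label{e:kstar}
k^*=n^{\frac{1-2r}{2(1+\nu)(1-r)}} .
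\end{equation}
Then efficiency is attainable exactly when $k_n/k^*\to\infty$, and $\sqrt n$-consistency exactly when $\liminf k_n/k^*>0$.
\end{corollary}

\begin{remark}
The coefficients of an optimal method must depend on the data. Suppose each iterate is a prescribed linear combination of earlier gradients, as in Nesterov's method. Let $X\sim N(\I\xi,\I)$ with $\I=\operatorname{diag}(1,t)$ and $0<t\le\mu_2$. Take $\xi_0=(0,1)$, and let $\theta$ be the coordinate of $\xi$ along $((1-t^2)^{1/2},t)$. This model is in $\mathcal M(L_0,1,\mu)$. After $k$ iterations the estimate is normal with bias $-t\pi(t)$, where $\pi$ is a fixed polynomial with $\deg\pi\le k$ and $\pi(0)=1$. Markov's inequality for polynomials gives $\max_{t\le\mu_2}|t\pi(t)|\ge\mu_2/\{2(k+1)^2\}$. Uniform efficiency of such a method therefore requires $k_n/n^{1/4}\to\infty$, whatever $\mu$ is.
\end{remark}

\noindent{\it Example 1: Conditionally Parametric Models}

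As in \cite{sw}, let $\ell_\xi(x)=l(x;\theta,\eta(z))$ for $x=(y,w,z)$, and let $\mathcal H$ be a reproducing kernel Hilbert space with bounded kernel. Consider the values of $(\theta,\eta(z))$ arising from $\xi\in B$. Suppose that there the derivatives of $l$ of orders one to three are bounded by $M(x)$, with $E(M^2\mid Z)$ bounded, and that the matrix $-E(\partial^2l\mid Z)$ is uniformly positive definite. Then $\|u\|_0^2\asymp|u_\theta|^2+Eu_\eta(Z)^2$. Conditions S1 and S2 hold with
\[
|u|_x^2=CM(x)^2\{|u_\theta|^2+u_\eta(z)^2\}.
\]
Now let $\mathcal H$ be the Sobolev space of order $mp$ on $[0,1]^p$, and let $Z$ have a bounded density. Then $j^{-2m}$ serves as the envelope. Condition S3 holds if the least favorable direction $I_{\theta\eta}(z)/I_{\eta\eta}(z)$, formed from the conditional information matrix, has Sobolev smoothness $\nu mp$.

\medskip
\noindent{\it Example 2: Cox Model under Current Status Data}

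Let $Z\in[0,1]$ be the rescaled examination time, $Y$ the indicator that the event has occurred, and $\eta$ a smooth log cumulative hazard. With $v=\theta w+\eta(z)$,
\[
l=y\log\{1-\exp(-e^v)\}-(1-y)e^v .
\]
The second derivative in $v$ is negative. If $W$ is bounded and $\operatorname{Var}(W\mid Z)$ is bounded away from zero, the conditions of Example~1 hold on every ball. Thus any starting value is allowed, and no grid search is needed. Table~1 lists the orders \eqref{e:kstar}; any larger order of iterations suffices in this model.

\begin{center}
Table 1. {\it The threshold $k^*$ for Sobolev smoothness $m$ on $[0,1]$, with $\nu=1$}\\[4pt]
\begin{tabular}{ccccc}
\hline\hline
 & $m\downarrow1/2$ & $m=1$ & $m=2$ & $m=3$\\
\hline
$r$ & $1/4$ & $1/3$ & $2/5$ & $3/7$\\
$k^*$ & $n^{1/6}$ & $n^{1/8}$ & $n^{1/12}$ & $n^{1/16}$\\
\hline
\end{tabular}
\end{center}

\section*{APPENDIX}
\setcounter{subsection}{0}
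\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

Unless stated otherwise, $C$ depends only on $L$, $d$ and $\mu$. By S1, $P\tr S_X\le L\tr\I\le C$, so $K$ can be differentiated under the expectation. By S2,
\begin{equation}\label{e:K}
\|\xi-\xi_0\|_0^2/(2L)\le K(\xi)\le L\|\xi-\xi_0\|_0^2/2\qquad(\xi\in B).
\end{equation}
For $\lambda>0$ we write $\|u\|_\lambda^2=\|u\|_0^2+\lambda\|u\|^2$.

\subsection{Useful Lemmas}

The first two lemmas serve Theorems~\ref{t:plain} and~\ref{t:up}, the third serves Theorem~\ref{t:up}, and the fourth serves Theorem~\ref{t:low}.

Fix vectors $\bar h_1,\ldots,\bar h_d$ of norm at most one. Let $\Delta_n(\lambda)$ be the smallest number such that
\begin{equation}\label{e:Delta}
|(\Pn-P)\phi|\le\Delta_n(\lambda)\big(\lambda+\|\xi-\xi_0\|_0^2+\|u\|_0^2+\|v\|_0^2\big)
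\end{equation}
whenever $\xi\in B$, $\|u\|\le1$, $\|v\|\le1$, $i\le d$, and $\phi$ is one of
\[
D\ell_\xi[u],\qquad D^2\ell_\xi[u,v],\qquad D\ell_\xi[\bar h_i]-D\ell_{\xi_0}[\bar h_i],\qquad D^2\ell_\xi[u,\bar h_i].
\]
The next bound uses the local complexity of an ellipsoid, as in \cite{mendelson}.

\begin{lemma}\label{l:emp}
For $\lambda\ge\rho_n$ we have $E\Delta_n(\lambda)\le C(\rho_n/\lambda)^{1/2}$. Moreover
\[
\sup_B\|\nabla f_n-\nabla K\|+\sup_B\|\nabla^2f_n-\nabla^2K\|=O_P(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Index any one of the families by $t=(t_1,t_2,t_3)=(\xi-\xi_0,u,v)$. Then $\phi_0=0$. By S1 and the symmetry of derivatives, $|\phi_t(x)-\phi_{t'}(x)|\le\sum_l|t_l-t_l'|_x$. Let $\mathcal T_\tau$ be the set of indices with $\sum_l\|t_l\|_0^2\le\tau$. On this set $\|t_l\|_\tau^2\le17\tau$.

Symmetrize with Gaussian multipliers and condition on the data. Apply the Sudakov--Fernique inequality with the comparison process $(3/n)^{1/2}\sum_l\ip{\zeta_l}{t_l}$, where the $\zeta_l$ are independent $N(0,\Pn S_X)$. This gives
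\[
E\sup_{\mathcal T_\tau}|(\Pn-P)\phi_t|\le C\Big[\frac\tau n\tr\{(\I+\tau)^{-1}PS_X\}\Big]^{1/2}\le C\Big[\frac1n\sum_j\min(\mu_j,\tau)\Big]^{1/2}.
\]
The right side is at most $Cn^{-1/2}$ for every $\tau$, which proves the second claim. For $\tau\ge\rho_n$ it is at most $C(\rho_n\tau)^{1/2}$. Summing over the shells given by $\tau=2^l\lambda$, $l\ge0$, proves the first claim.
\end{proof}

\begin{lemma}\label{l:exp}
Let $\xi\in B$ and $\|s\|\le a$, where $a\ge1$, and put $\varrho=\|\xi-\xi_0\|_0^2+\|s\|_0^2$. Then
\[
\big|\ip{\I(\xi+s-\xi_0)}{\bar h_i}-\Pn\ip{\dot\ell}{\bar h_i}\big|\le\|\nabla f_n(\xi)+\nabla^2f_n(\xi)s\|+L\varrho+2a\Delta_n(\lambda)(\lambda+\varrho).
\]
\end{lemma}

\begin{proof}
With $h=\bar h_i$, the quantity $\ip{\nabla f_n(\xi)+\nabla^2f_n(\xi)s}{h}$ equals
\[
DK(\xi)[h]+D^2K(\xi)[s,h]-\Pn\ip{\dot\ell}{h}-(\Pn-P)\big\{D\ell_\xi[h]-D\ell_{\xi_0}[h]+D^2\ell_\xi[s,h]\big\}.
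\]
By S2 and Taylor's formula at $\xi_0$, the sum of the first two terms is within $L\varrho$ of $\ip{\I(\xi+s-\xi_0)}{h}$. For the last term use \eqref{e:Delta} with $u=s/a$.
\end{proof}

\begin{lemma}\label{l:lan}
Let $A$ be bounded and self-adjoint. Suppose that in the minimal residual method $\|y_i-Av_i\|\le\delta'$ for $i\le j$, and let $s=\sum_ic_iv_i$ attain $\mathrm{res}_j$. Then there is a self-adjoint $\widetilde A$ with $\|\widetilde A-A\|\le2j\delta'$ and
\[
\mathrm{res}_j=\|\widetilde As+g\|=\min\{\|\pi(\widetilde A)g\|:\deg\pi\le j,\ \pi(0)=1\}.
\]
If $\beta_j=0$ and $\widetilde A$ is invertible, then $\mathrm{res}_j=0$.
\end{lemma}

\begin{proof}
Put $z_i=\beta_{i-1}v_{i-1}+\alpha_iv_i+\beta_iv_{i+1}-Av_i$, with $\beta_0=0$. For $l<i$ we have $\ip{v_i}{y_l}=\beta_l1\{l=i-1\}$, and hence $|\ip{z_i}{v_l}|\le\delta'$. The component of $z_i$ orthogonal to $v_1,\ldots,v_{i-1}$ is that of $y_i-Av_i$. Thus $\|z_i\|\le\sqrt i\,\delta'$.

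Let $\Pi$ project onto the span of $v_1,\ldots,v_j$, and let $Z=\sum_{i\le j}z_i\ip{v_i}{\cdot}$. Then $\|Z\|\le j\delta'$ and $\Pi Z$ is self-adjoint. So $\widetilde A=A+Z+Z^*(1-\Pi)$ is self-adjoint, and
\[
\widetilde Av_i=\beta_{i-1}v_{i-1}+\alpha_iv_i+\beta_iv_{i+1}\qquad(i\le j).
\]
It follows that $v_1,\ldots,v_j$ span the same space as $g,\ldots,\widetilde A^{j-1}g$, and that $T_j$ is the matrix of $\widetilde A$ on this space. The space is invariant when $\beta_j=0$. The claims follow.
\end{proof}

\begin{lemma}\label{l:gauss}
Let $G$ be an $N\times N$ matrix with i.i.d.\ $N(0,1)$ entries, where $N\ge20$, and fix nonzero $x,y\in\RR^N$. Suppose a randomized algorithm computes $\widehat z$ from $T\le N/2$ adaptively chosen products $Gv$ or $G'v$. Then, with an absolute constant $C$, for all $c>0$,
\[
\Pr\big\{|\widehat z-x'G^{-1}y|\le c\|x\|\|y\|N^{-1/2}\big\}\le C(T/N+c).
\]
\end{lemma}

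\begin{proof}
Assume $\|x\|=\|y\|=1$. We construct a filtration $\mathcal F_t$ that contains the random seed and the first $t$ answers, and standard Gaussian matrices $G_t$ of order $N-t$, independent of $\mathcal F_t$, such that
\[
G=C_t+P_tG_tQ_t',\qquad x'G^{-1}y=z_t+x_t'G_t^{-1}y_t .
\]
All other quantities on the right sides are $\mathcal F_t$-measurable. This is trivial for $t=0$.

Put $M=N-t$. By symmetry, suppose that the next product is with $G$. It is determined by $G_tv$ for some $\mathcal F_t$-measurable unit vector $v$. Write $G_tv=\alpha u$, where $\alpha^2\sim\chi_M^2$ and $u$ is uniform on the sphere. Complete $v$ and $u$ measurably to orthogonal matrices $[v,V]$ and $[u,U]$. Then
\[
[u,U]'G_t[v,V]=\begin{pmatrix}\alpha&g'\\0&G_{t+1}\end{pmatrix}.
\]
Given $\mathcal F_t$, the variables $\alpha,u,g,G_{t+1}$ are independent, and the last two are standard Gaussian. Adjoin $\alpha,u,g$ to $\mathcal F_t$ to obtain $\mathcal F_{t+1}$. Inverting the block matrix completes the induction, with
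\[
x_{t+1}=V'x_t-(v'x_t)g/\alpha,\qquad y_{t+1}=U'y_t .
\]

Next we show that $W_t=\|x_t\|^2\|y_t\|^2$ stays near $1$. With $\bar x=x_t/\|x_t\|$,
\[
\|x_{t+1}\|^2/\|x_t\|^2-1=-2(v'\bar x)(V'\bar x)'g/\alpha+(v'\bar x)^2(\|g\|^2/\alpha^2-1).
\]
Use $E\alpha^{-2}=1/(M-2)$, $E\alpha^{-4}=1/\{(M-2)(M-4)\}$ and $\|g\|^2\sim\chi^2_{M-1}$. They show that this variable has conditional mean in $[0,C/N]$ and conditional second moment at most $C/N$. The ratio $\|y_{t+1}\|^2/\|y_t\|^2$ is conditionally independent of it, lies in $[0,1]$ and has conditional mean $1-1/M$. Therefore $EW_T\ge1-CT/N$ and $EW_T^2\le1+CT/N$. So $E(W_T-1)^2\le CT/N$ and $\Pr(W_T<1/2)\le CT/N$.

Finally, condition on $\mathcal F_T$, so that $\widehat z-z_T$ is a constant. The norm $\|G_T^{-1}e_1\|$ is the reciprocal of the distance from the first row of $G_T$ to the span of the other rows. By rotation invariance, $x_T'G_T^{-1}y_T$ therefore has the law of $W_T^{1/2}u_1/|\zeta|$. Here $u$ is uniform on the unit sphere of $\RR^{N-T}$ and $\zeta\sim N(0,1)$ is independent of $u$. The density of $u_1$ is at most $\sqrt N$, so this law has density at most $(N/W_T)^{1/2}$. The lemma follows.
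\end{proof}

\subsection{Proof of Theorem~\ref{t:plain}}

\emph{Part (i).} Choose an envelope for the model as in Section~\ref{s:pre}. Write $k=k_n$ and $\lambda=n^{-1/2}$. Take $\bar h_i=h_i/\|h_i\|$, where $\varphi_i=\ip{\dot\ell}{h_i}$. Since $\rho_n=o(\lambda)$, Lemma~\ref{l:emp} gives $\Delta:=\Delta_n(\lambda)=o_P(1)$. The inequalities below hold with probability tending to one.

We first compare $\xi^{(t)}$ with the iterates $\bar\xi^{(t)}$ obtained by replacing $\Pn$ by $P$ in \eqref{e:ga}. For $\xi,\xi'\in B$ we have $\nabla K(\xi)-\nabla K(\xi')=H(\xi-\xi')$ for some $H$ with $L^{-1}\I\preceq H\preceq L^2$. As $2\gamma L^2\le1$, for all $u$ and $z$,
\begin{equation}\label{e:contr}
\|u-\gamma Hu+\gamma z\|^2\le\|u\|^2-\gamma L^{-1}\|u\|_0^2+2\gamma\ip zu+2\gamma^2\|z\|^2 .
\end{equation}
Taking $u=\bar\xi^{(t)}-\xi_0$ and $z=0$ shows by induction that $\|\bar\xi^{(t)}-\xi_0\|\le1$ and $\sum_{t\ge0}\|\bar\xi^{(t)}-\xi_0\|_0^2\le L/\gamma$.

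Put $u_t=\xi^{(t)}-\bar\xi^{(t)}$. While $\|u_t\|\le1$ we have $\xi^{(t)}\in B$. Apply \eqref{e:contr} with $z=(\Pn-P)\nabla\ell_{\xi^{(t)}}$, and then \eqref{e:Delta} and Lemma~\ref{l:emp}. Uniformly in such $t$,
\[
\|u_{t+1}\|^2\le\|u_t\|^2-\gamma L^{-1}\|u_t\|_0^2+2\gamma\Delta\big(\lambda+3\|u_t\|_0^2+2\|\bar\xi^{(t)}-\xi_0\|_0^2\big)+O_P(1/n).
\]
Since $k\lambda=O(1)$, summation and induction give $\max_{t\le k}\|u_t\|^2+\sum_{t<k}\|u_t\|_0^2=o_P(1)$. In particular the iterates stay in $B$, and $\sum_{k/4\le t<k}\|\xi^{(t)}-\xi_0\|_0^2=o_P(1)$. Since $1/k=O(\lambda)$, some $t_1\le k/2$ satisfies $\|\xi^{(t_1)}-\xi_0\|_0^2=o_P(\lambda)$.

We now pass to the last iterate. Integrating \eqref{e:Delta} along a segment and using \eqref{e:K}, we get, for $\xi\in B$,
\[
\|\xi-\xi_0\|_0^2/(4L)-4\Delta\lambda\le f_n(\xi)-f_n(\xi_0)\le L\|\xi-\xi_0\|_0^2+4\Delta\lambda .
\]
By Lemma~\ref{l:emp}, $\|\nabla^2f_n\|\le2L^2\le1/\gamma$ on $B$. So step $t$ lowers $f_n$ by at least $\gamma\|g_t\|^2/2$, where $g_t=\nabla f_n(\xi^{(t)})$. Hence
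\[
\max_{t_1\le t\le k}\|\xi^{(t)}-\xi_0\|_0^2+\sum_{t_1\le t<k}\|g_t\|^2=o_P(\lambda),
\]
and some $t_2\in[t_1,k)$ satisfies $\|g_{t_2}\|=o_P(\lambda)$.

For $t_2\le t<k$ we have $g_{t+1}=(1-\gamma H_t)g_t$, where $H_t\preceq1/\gamma$ is the average of $\nabla^2f_n$ over the step. By S2 and \eqref{e:Delta}, every unit vector $u$ satisfies
\[
\ip{H_tu}{u}\ge\|u\|_0^2/L-2\Delta(\lambda+\|u\|_0^2)\ge-2\Delta\lambda .
\]
Thus $\|g_k\|\le(1+2\gamma\Delta\lambda)^k\|g_{t_2}\|=o_P(\lambda)$. Now apply Lemma~\ref{l:exp} with $\xi=\xi^{(k)}$ and $s=0$. By \eqref{e:riesz} it gives $\theta^{(k)}-\theta_0-\Pn\varphi=o_P(\lambda)$.

\medskip
\emph{Part (ii), too few iterations.} Suppose $\liminf k_n/\sqrt n=0$. Choose $n_j\uparrow\infty$ with $k_{n_j}\le16^{-j}\sqrt{n_j}$. Take an orthonormal basis $b_0,b_1,\ldots$, and put $\I b_0=b_0$ and $\I b_j=\tau_jb_j$, where $\tau_j=2^{-j}/k_{n_j}$. Let $X\sim N(\I\xi,\I)$, so that $\ell_\xi(x)=\ip x\xi-\|\xi\|_0^2/2$.

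Set $\xi_0=\sum_{j\ge1}2^{-j}b_j$ and $h=(1-\|\I\xi_0\|^2)^{1/2}b_0+\xi_0$. Let $\theta$ be the coordinate of $\xi$ along the unit vector $\I h$. Then $\varphi=\ip{\dot\ell}{h}$. Conditions S1--S3 hold with $\nu=1$, an absolute constant $L$, and $|u|_x^2=2\ip{x-\I\xi_0}{u}^2+32\|u\|_0^2$. The estimate $\theta^{(k)}$ is normal, and
\[
\theta_0-E\theta^{(k)}=\sum_{j\ge1}4^{-j}\tau_j(1-\gamma\tau_j)^k .
\]
At $n=n_j$ the $j$th term is at least $8^{-j}/(2k_{n_j})\ge2^{j-1}/\sqrt{n_j}$. So $\theta^{(k_n)}$ is not $\sqrt n$-consistent.

\medskip
\emph{Part (ii), too many iterations.} Suppose $\limsup k_n/\sqrt n=\infty$. Choose $n_l\uparrow\infty$ with $k_{n_l}\ge2^lN_l$, where $N_l=\lceil2^l\sqrt{n_l}\rceil$. Let the sequence $(\tau_j)$ consist of blocks $l=1,2,\ldots$, the $l$th having $N_l$ entries equal to $2^{-l}/N_l$. One observation consists of independent normal variables $Y_0,Y_1,\ldots$ with variance one and
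\[
EY_0=\theta+Q(\eta),\qquad EY_j=\sqrt{\tau_j}\,\eta_j,\qquad Q(\eta)=\tfrac1{20}\sum_j\tau_j\eta_j^2 .
\]
Thus $\ell_\xi=-\{Y_0-\theta-Q(\eta)\}^2/2+\sum_j(\sqrt{\tau_j}\eta_jY_j-\tau_j\eta_j^2/2)$. Take $\xi_0=0$. Then $\varphi=Y_0$, $\|u\|_0^2=u_\theta^2+\sum_j\tau_ju_j^2$, and
\[
D^2K(\xi)[u,u]=(u_\theta+DQ(\eta)[u_\eta])^2+\Big(1+\frac{\theta+Q(\eta)}{10}\Big)\sum_j\tau_ju_j^2 .
\]
On $B$ the last bracket lies in $[0.7,1.4]$, and $|DQ(\eta)[u_\eta]|\le0.3(\sum_j\tau_ju_j^2)^{1/2}$. So S1--S3 hold with $\nu=1$ and an absolute constant $L$, where $|u|_x^2$ is a multiple of $(1+Y_0^2)\|u\|_0^2+(\sum_j\sqrt{\tau_j}u_jY_j)^2$.

Let $\bar Y_j$ denote the sample means, and put $Z_t=\theta^{(t)}+Q(\eta^{(t)})-\bar Y_0$. The iteration \eqref{e:ga} reads $\theta^{(t+1)}=\theta^{(t)}-\gamma Z_t$ and $\sqrt{\tau_j}\eta_j^{(t)}=w_{jt}\bar Y_j$, where
\[
w_{j0}=0,\qquad w_{j,t+1}=w_{jt}+\gamma\tau_j\{1-(1+Z_t/10)w_{jt}\}.
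\]
While $|Z_t|\le5$, the $w_{jt}$ stay in $[0,2]$ and move by at most $2\gamma\tau_j$ per step. Hence $|Z_{t+1}-(1-\gamma)Z_t|\le\gamma V$, where $V=\sum_j\tau_j\bar Y_j^2=O_P(1/n)$. By induction, with probability tending to one, $|Z_t|\le|\bar Y_0|+V$ for all $t$. On this event
\[
\theta^{(k)}=-Q(\eta^{(k)})+O_P(n^{-1/2}),\qquad w_{jk}\ge\tfrac23(1-e^{-3\gamma\tau_jk/2}).
\]
At $n=n_l$ we have $\tau_jk_n\ge1$ throughout block $l$. So $n_lQ(\eta^{(k_n)})$ is at least a fixed positive multiple of a $\chi^2_{N_l}$ variable. Therefore $\sqrt n\,\theta^{(k_n)}\to-\infty$ in probability along $n=n_l$. \qed

\subsection{Proof of Theorem~\ref{t:up}}

Take $h_i$ from S3 with $\lambda=\lambda_n$, and put $\bar h_i=h_i/(L\lambda_n^{\nu-1})^{1/2}$. Let $\delta'=n^{-2}(2+\Pn\|S_X\|^{1/2})$. By S1, the computed vector \eqref{e:fd} is within $\delta'$ of $Av_j$, where $A=\nabla^2f_n(\xi)+\lambda$, provided $\|\xi\|\le2$.

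Let $C_2=\lceil(4L^2C_1/\epsilon_0)^{1/2}\rceil$. We work on the event where
\begin{equation}\label{e:event}
(4L+3)\Delta_n(\lambda_n)\le\epsilon_0,\qquad 4C_2k_{\lambda_n}\delta'\le\epsilon_0\lambda_n,\qquad \max_i|\Pn(\varphi_i-\ip{\dot\ell}{h_i})|\le\lambda_n^{(1+\nu)/2}.
\end{equation}
The first inequality fails with probability at most $C(\rho_n/\lambda_n)^{1/2}$, by Lemma~\ref{l:emp}. Since $k_{\lambda_n}\le2\sqrt n$, the other two fail with probability at most $C/(n\lambda_n)\le C\rho_n/\lambda_n$, by the Markov and Chebyshev inequalities.

Fix a level $\lambda=2^l\lambda_n$. Put $F(\xi)=K(\xi)+\lambda\|\xi\|^2/2$ and $\|z\|_*=\|(\I+\lambda)^{-1/2}z\|\le\lambda^{-1/2}\|z\|$. By S2, $L^{-1}(\I+\lambda)\preceq\nabla^2F\preceq L(\I+\lambda)$ on $B$. We show by induction that each call of $s(\xi,\lambda)$ is made at a point with
\begin{equation}\label{e:inv}
\xi\in B,\qquad F(\xi)\le2\lambda .
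\end{equation}
This holds at the start, because $K(0)\le L^2/2$. By \eqref{e:K} it implies $\|\xi\|\le2$ and $\|\xi-\xi_0\|_0^2\le4L\lambda$. Consequently
\[
\|\nabla F(\xi)\|_*\le\|\lambda\xi_0\|_*+L\|\xi-\xi_0\|_\lambda\le5L^2\sqrt\lambda .
\]

\emph{Step 1: one call.} Apply \eqref{e:Delta} to all $u,v$ with $\|u\|_\lambda,\|v\|_\lambda\le\sqrt\lambda$. Together with \eqref{e:event} and $\delta\le\delta'$, this gives
\[
\|g-\nabla F(\xi)\|_*\le2\epsilon_0\sqrt\lambda,\qquad \pm\{A-\nabla^2F(\xi)\}\preceq\epsilon_0(\I+\lambda).
\]
Let $j=C_2k_\lambda$. During the first $2j$ steps, the operator of Lemma~\ref{l:lan} satisfies $\|\widetilde A-A\|\le\epsilon_0\lambda$. (If the call returns $0$ at once, take $\widetilde A=A$.) Hence
\begin{equation}\label{e:At}
(2L)^{-1}(\I+\lambda)\preceq\widetilde A\preceq2L(\I+\lambda),\qquad \|\widetilde A^{-1}g\|\le C_1 .
\end{equation}
By the min-max principle, the spectrum of $\widetilde A$ lies in $[0,\tau]$, where $\tau=2L(L\mu_j+\lambda)$, apart from fewer than $j$ eigenvalues $a_i>\tau$. Let $\mathsf T_j$ be the Chebyshev polynomial of degree $j$, and put
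\[
\pi(t)=\frac{\tau\{1-\mathsf T_j(1-2t/\tau)\}}{2j^2t}\prod_i(1-t/a_i).
\]
This polynomial has degree less than $2j$ and $\pi(0)=1$. On the spectrum, $|t\pi(t)|\le\tau/j^2$. Hence
\[
\|\pi(\widetilde A)g\|\le C_1\tau/j^2\le4L^2C_1\lambda/C_2^2\le\epsilon_0\lambda .
\]
By Lemma~\ref{l:lan} the call ends after at most $2C_2k_\lambda+1$ iterations. Its output $s$ satisfies $\|\widetilde As+g\|\le\epsilon_0\lambda$ for some $\widetilde A$ as above. It follows that
\begin{equation}\label{e:s}
\|\widetilde As+\nabla F(\xi)\|_*\le3\epsilon_0\sqrt\lambda,\qquad \|s\|_\lambda\le C_1\sqrt\lambda .
\end{equation}

\emph{Step 2: descent.} Since $\omega\|s\|\le\omega C_1\le1$, the new point is in $B$. Strong convexity gives $F(\xi)-F(\xi_0)\le L\|\nabla F(\xi)\|_*^2/2$, and $F(\xi_0)\le\lambda/2$. By \eqref{e:At} and \eqref{e:s},
\begin{align*}
F(\xi+\omega s)&\le F(\xi)-\frac{\omega}{2L}\|\nabla F(\xi)\|_*^2+3\omega C_1\epsilon_0\lambda+\frac L2\omega^2C_1^2\lambda\\
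&\le F(\xi)-\frac{\omega}{L^2}\Big\{F(\xi)-\frac{3\lambda}4\Big\}.
\end{align*}
So \eqref{e:inv} is preserved, and after $R$ updates $F(\xi)\le3\lambda/4+5e^{-2}\lambda/4\le\lambda$. This is enough for \eqref{e:inv} at the next level $\lambda/2$, and for the final call.

\emph{Step 3: the count.} The doubling property of $\mu$ gives a constant $a>0$ such that $\mu_j/j^2\le C(k/j)^a\mu_k/k^2$ for $j\le k$. Taking $k=k_{\lambda_n}$ shows that $k_{2^l\lambda_n}\le1+C2^{-l/a}k_{\lambda_n}$. Taking also $j=1$ shows that $1/\lambda_n\le Ck_{\lambda_n}^a$, whence $l_0\le Ck_{\lambda_n}$. Summing over the levels, the number of iterations is at most $Ck_{\lambda_n}$.

\emph{Step 4: the expansion.} In the final call $\lambda=\lambda_n$, and
\[
\|\nabla f_n(\xi)+\nabla^2f_n(\xi)s\|\le\|\widetilde As+g\|+\|\widetilde A-A\|\|s\|+\delta+\lambda\|\xi+s\|\le C\lambda .
\]
Also $\|\xi-\xi_0\|_0^2+\|s\|_0^2\le C\lambda$. Put $u=\xi+s-\xi_0$. Lemma~\ref{l:exp} gives
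\[
|\ip{\I u}{h_i}-\Pn\ip{\dot\ell}{h_i}|\le C\lambda^{(1+\nu)/2}.
\]
By \eqref{e:riesz} and S3, $\ip{\I u}{h_i}$ differs from the $i$th component of $\widehat\theta_n-\theta_0$ by at most $(L\lambda^\nu)^{1/2}\|u\|_0\le C\lambda^{(1+\nu)/2}$. The last part of \eqref{e:event} completes the proof. \qed

\subsection{Proof of Theorem~\ref{t:low}}

We draw the model at random. Fix a small $c_1\in(0,1/2]$ and let $N=\lceil20k/c_1\rceil$. Put
\[
b^2=\frac{\mu_{N+1}}{\sum_j\mu_j},\qquad \kappa=\frac{b^2}{N^2},\qquad a=c_1^2\sqrt N\,\kappa^{(1+\nu)/2}.
\]
Then $Nb^2\le1$ and $a\le1$. By the doubling property, $\kappa\ge c(c_1,\mu)\,\mu_k/k^2$.

\emph{Step 1: the model.} Let $G$ be as in Lemma~\ref{l:gauss}. Let $U:\RR^N\to\ell_2$ be an isometry independent of $G$, and put $\bar U=\operatorname{diag}(1,U)$. A label $J$ equals $0$ with probability $1/2$ and is otherwise uniform on $\{1,\ldots,N\}$. Set $(W,Z)=\bar Ut_J$, where
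\[
t_0=(1,ae_1),\qquad t_j=(0,bG'e_j)\quad(1\le j\le N).
\]
The true parameter is
\[
\theta_0=ac_1e_1'G^{-1}e_1,\qquad \eta_0=-c_1UG^{-1}e_1 .
\]
Then $Y=\varepsilon-bc_11\{J=1\}$, so the pairs $(J_i,Y_i)$ are independent of $(G,U)$.

In the coordinates given by $\bar U$, the information operator is $\I=\frac12t_0t_0'+\frac{b^2}{2N}\operatorname{diag}(0,G'G)$. The vector
\[
h=(2-ae_1'h_\eta,\ h_\eta),\qquad h_\eta=-2Nab^{-2}(G'G)^{-1}e_1,
\]
solves $\I h=(1,0)$. By \eqref{e:riesz}, $\varphi=\varepsilon\,t_J'h$, where $t_0'h=2$ and $t_j'h=-2Nab^{-1}e_1'G^{-1}e_j$. Write $\bar\varepsilon_j=n^{-1}\sum_{i:J_i=j}\varepsilon_i$. Then
\begin{equation}\label{e:target}
\theta_0+\iota\Pn\varphi=2\iota\bar\varepsilon_0+a\,e_1'G^{-1}y,\qquad y=c_1e_1-2\iota Nb^{-1}(\bar\varepsilon_1,\ldots,\bar\varepsilon_N)' .
\end{equation}
Given the labels, $y_1$ is normal with mean $c_1$, possibly degenerate. Its density on $[-c_1/2,c_1/2]$ is at most $1/(2c_1)$, whatever its variance. Hence $\Pr(\|y\|\le c_1^2)\le c_1$.

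\emph{Step 2: membership in the class.} We use the bounds $\Pr(\|G\|>3\sqrt N)\le e^{-N/2}$ from \cite[Theorem II.13]{ds} and $\Pr(\|G^{-1}\|\ge x)\le2.35\sqrt N/x$ from \cite{sst}. Also, $\|G^{-1}e_1\|$ and $\|G'^{-1}e_1\|$ each have the law of $1/|\zeta|$ with $\zeta\sim N(0,1)$. So with probability at least $1-e^{-N/2}-6c_1$,
\begin{equation}\label{e:good}
\|G\|\le3\sqrt N,\qquad \|G^{-1}\|\le\sqrt N/c_1,\qquad \|G^{-1}e_1\|\vee\|G'^{-1}e_1\|\le1/(2c_1).
\end{equation}
On this event $\|\xi_0\|\le1$ and $\|t_j\|\le3$ for all $j$. The eigenvalues satisfy $\sigma_1\le6$, $\sigma_j\le4.5b^2\le4.5\mu_j$ for $2\le j\le N+1$, and $\sigma_j=0$ beyond. Condition S1 holds with $|u|_x=(|\varepsilon|+12)|\ip{(W,Z)}{u}|$ and $L=169$. Condition S2 holds because $K$ is quadratic.

For S3, \eqref{e:good} gives $\|h_\eta\|\le\kappa^{(\nu-1)/2}$ and $\|h\|\le4\kappa^{(\nu-1)/2}$. If $\lambda\le\kappa$, use $h$, for which $\lambda\|h\|^2\le16\lambda^\nu$. If $\lambda>\kappa$, use the vector $(2,0)$. The left side of S3 then equals
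\[
2Na^2b^{-2}\|G'^{-1}e_1\|^2+4\lambda\le\kappa^\nu+4\lambda\le5\lambda^\nu .
\]
Thus the model belongs to $\mathcal M(L,\nu,\mu)$ on the event \eqref{e:good}.

\emph{Step 3: reduction to products with $G$.} Regard $U$ and all the pairs $(J_i,Y_i)$ as known. For type A, take $U$ fixed. At any $\xi$ the residuals require one product with $G$, and the weighted gradient then requires one product with $G'$. So $2k$ products simulate the algorithm.

For type B we hide the relevant directions by a random rotation, a standard device in oracle complexity \cite{ny,ws}. Let $U$ be a uniformly distributed isometry into $\RR^D\subset\ell_2$. Put $H=\Pn t_Jt_J'$, $g=\Pn Yt_J$ and $e_0=(1,0)$. The gradient of $\Pn\ell_\xi$ is $\bar U(g-H\bar U^*\xi)$. Let $\Pi_l$ be the projection onto
\[
V_l=\operatorname{span}\{H^je_0,\ H^jg:0\le j\le l\}.
\]
Consider the modified run in which a query $\xi$ in iteration $l$ is answered with the exact value and gradient at $\bar U\Pi_{l-1}\bar U^*\xi$. This run can be simulated from the vectors spanning $V_k$, which cost at most $4k+1$ products.

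In the modified run, the answers in iteration $l$ depend on $\bar U$ only through its restriction to $V_l$. So the queries in iteration $l$ depend on $\bar U$ only through its restriction to $V_{l-1}$. Condition on this restriction, $G$, the pairs $(J_i,Y_i)$ and the seed. Then $\bar U$ sends each unit vector of $V_{l-1}^\perp$ to a uniform unit vector in a space of dimension at least $D-N$. Each query therefore satisfies
\[
E\|(1-\Pi_{l-1})\bar U^*\xi\|^2\le9N/(D-N).
\]
There are $kq$ queries, and $(H,g)$ does not depend on $D$. For $D$ large enough, all modified answers are thus within $\delta$ of the exact answers with probability at least $1-c_1$. Define the actual errors by returning the modified answer when it is admissible, and the exact answer otherwise. The actual and modified runs then agree with probability at least $1-c_1$.

\emph{Step 4: conclusion.} Condition on $U$ and the pairs $(J_i,Y_i)$. Apply Lemma~\ref{l:gauss} to \eqref{e:target}, with $x=e_1$, $T\le5k$ and $c=c_1$. With probability at least $1-Cc_1$, where $C$ is absolute, \eqref{e:good} holds and
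\[
|\widehat\theta_n-\theta_0-\iota\Pn\varphi|\ge ac_1^3N^{-1/2}=c_1^5\kappa^{(1+\nu)/2}.
\]
Choose $c_1$ with $Cc_1\le\epsilon$. By Fubini's theorem, this inequality has probability at least $1-\epsilon$ for some fixed $(G,U)$ satisfying \eqref{e:good}. \qed

\subsection{Proof of Corollary~\ref{c:main}}

Necessity follows from Theorem~\ref{t:low}, with $\iota=1$ for efficiency and $\iota=0$ for $\sqrt n$-consistency.

For sufficiency, note that either condition forces $k_n\to\infty$. Let $j_n=\lfloor k_n/C\rfloor$, with $C$ from Theorem~\ref{t:up}. Choose $\lambda_n'$ such that $\rho_n/\lambda_n'\to0$ and $n(\lambda_n')^{1+\nu}\to0$. Run the truncated NR algorithm with $\lambda_n=\lambda_n'\vee(\mu_{j_n}/j_n^2)$, and stop it after $k_n$ iterations if it has not finished. Since $k_{\lambda_n}\le j_n$, it finishes with probability tending to one. Finally, $\mu_{j_n}/j_n^2\asymp\mu_{k_n}/k_n^2$, and $P\varphi^2$ is uniformly bounded by S1 and S3. Theorem~\ref{t:up} now gives both claims. \qed

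\end{document}
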